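\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\rc}{\rho_\mathrm{c}}
\newcommand{\Tm}{T_\mathrm{m}}
\newcommand{\MCh}{M_\mathrm{Ch}}

\title{Ordering of White Dwarf Cooling Ages in Palatini $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cooling of white dwarf stars is studied analytically in the weak-field limit of Palatini $f(R)$ gravity, for both signs of the coupling and without expanding in it. We prove that, at a fixed mass, the coupling which permits super-Chandrasekhar stars delays every stage of crystallization and slows down the Debye cooling. The faster cooling reported earlier belongs to a comparison at a fixed central density. At a fixed coupling, heavier stars reach each stage sooner, by at least an explicit power of the mass. We also derive the modified luminosity law and sharp bounds on the cooling lifetime of the ion lattice.
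\end{abstract}

\section{Introduction}\label{Sec1}

General relativity has been tested mostly in empty space, and much less is known about gravity inside dense matter. This is of particular relevance to Palatini $f(R)$ gravity, where the metric and the connection are varied independently and all departures from Einstein's equations are sourced by the local matter fields~\cite{SF,ORW}. The weak-field limit of the theory is governed by a single parameter $\alpha$, the coefficient of $R^2$ in the Lagrangian~\cite{TRW}. Eddington-inspired Born--Infeld gravity has the same limit. One sign of the parameter lowers the maximum mass of white dwarfs (WDs), whereas the other removes it~\cite{PDC,ORW}.

WDs shine by releasing stored heat, which makes them useful clocks. In Mestel's model~\cite{Mestel}, a star of mass $M$ reaches the luminosity $L$ at an age $\tau\propto(M/L)^{5/7}$. Later on, the ions freeze and release latent heat~\cite{vH}. Their specific heat then drops according to Debye's law and the cooling accelerates, first of all in massive stars~\cite{MR,OA,ST,BG}. Both processes depend on the density, and hence on the theory of gravity.

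Kalita, Sarmah and Wojnar~\cite{KSW1} carried Mestel's model over to Palatini gravity. They obtained $\tau\propto\Phi^{-2/7}(M/L)^{5/7}$, with $\Phi=f'(R)$ very close to unity. They concluded that the coupling hardly matters at a given mass, and that super-Chandrasekhar WDs are the slowest to cool. In Refs.~\cite{KSW2,WKS}, the works closest to ours, the same authors included crystallization and the Debye and electronic specific heats, and integrated the equations numerically for a few negative values of $\alpha$. Comparing stars of equal central density, they found that modified gravity shortens the cooling. They also observed that massive WDs fade faster. Related numerical studies exist for scalar-tensor theories~\cite{VWJD,VWJ}. To our knowledge, there is no result valid for all masses and couplings, and the sign of the Palatini effect at a given mass has not been established.

This work aims at settling these questions within the usual core--envelope model. We show that the density of every mass shell is monotonic in the mass and in the coupling, and that the luminosity responds to the coupling in a way that reinforces the effect. This orders the times needed to reach a given entropy, a given crystallized fraction and, for a solid core, a given luminosity. At a fixed mass, the sign is opposite to the one found in Refs.~\cite{KSW2,WKS} at a fixed central density, and we prove both signs. The $M^{5/7}$ law turns out to be one end of a family of bounds whose other end is $M^{-5/4}$.

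The article is organized as follows. Section~\ref{Sec2} recalls the weak-field equations. In Section~\ref{Sec3}, we analyze the envelope and write down the cooling timescale. Section~\ref{Sec4} compares the density profiles of different WDs, and Section~\ref{Sec5} turns these comparisons into statements about their ages. We conclude in Section~\ref{Sec6}.

\section{Weak-field limit of Palatini $f(R)$ gravity and hydrostatic balance equations}\label{Sec2}

We use the signature $(-,+,+,+)$ and the sign conventions of Ref.~\cite{TRW}. The field equations read
\begin{equation}
 \Phi R_{\mu\nu}-\frac12 f(R)g_{\mu\nu}=\frac{8\pi G}{c^4}\mathcal T_{\mu\nu},\qquad \Phi=f'(R),
\end{equation}
and the independent connection is the Levi-Civita connection of $\bar g_{\mu\nu}=\Phi g_{\mu\nu}$. For $f(R)=R+\alpha R^2$, their trace gives $R=-8\pi G\mathcal T/c^4$. For non-relativistic matter of density $\rho$, we thus have\footnote{Ref.~\cite{KSW1} uses the opposite sign of the Einstein constant, which reverses the sign of $\alpha$ in $\Phi$. The parameter $\lambda$, read off from $\Phi$, does not depend on this choice.}
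\begin{equation}
 \Phi=1-\frac{4\lambda\rho}{c^2},\qquad \lambda:=-4\pi G\alpha .
\end{equation}
To the lowest order, $-\bar g_{tt}=1+2U/c^2$, where $U$ is the Newtonian potential. Matter is conserved with respect to $g_{\mu\nu}$, so that its pressure obeys
\begin{equation}
 \frac{\dd P}{\dd r}=-\frac{\rho c^2+P}{2}\,\frac{\dd}{\dd r}\ln\frac{-\bar g_{tt}}{\Phi}.
\end{equation}
The weak-field limit of this equation is the known hydrostatic balance~\cite{TRW,KSW2}
\begin{equation}\label{hydro}
 \frac{\dd\Pi}{\dd r}=-\frac{Gm\rho}{r^2},\qquad \frac{\dd m}{\dd r}=4\pi r^2\rho,\qquad \Pi:=P+\lambda\rho^2 .
\end{equation}
Let us notice that the correction comes from the term $\frac12\rho c^2\,\dd\ln\Phi/\dd r$. This term is absent from the equations of Ref.~\cite{KSW1}, which retain only corrections smaller by factors of order $P/\rho c^2$ and $Gm/rc^2$.

In the core, we adopt the Chandrasekhar equation of state~\cite{Ch},
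\begin{equation}\label{eos}
 P=\frac{8\pi m_\mathrm e^4c^5}{3h^3}\int_0^x\frac{u^4\,\dd u}{\sqrt{1+u^2}},\qquad
 \rho=\frac{8\pi\mu_\mathrm e m_\mathrm u(m_\mathrm ec)^3}{3h^3}\,x^3 ,
\end{equation}
where $x$ is the Fermi momentum in units of $m_\mathrm ec$, $\mu_\mathrm e$ the mean molecular weight per electron, and $m_\mathrm u$ the atomic mass unit. The logarithmic slope of the integrand lies between $3$ and $4$, and hence $4/3<\dd\ln P/\dd\ln\rho<5/3$. At low density $P\propto\rho^{5/3}$, while at high density $P/\rho^{4/3}$ increases to a constant $K$.

For $\lambda\ge0$, the index $\Gamma=\dd\ln\Pi/\dd\ln\rho$ lies between $4/3$ and $2$, and it stays away from $4/3$ on every bounded range of densities. For $\lambda<0$, the function $\Pi(\rho)$ increases only up to a density $\rho_\lambda$, which grows with $\lambda$. Beyond it the effective compressibility is negative, so we admit only $\rho\le\rho_\lambda$. We put $\rho_\lambda=\infty$ for $\lambda\ge0$.

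\section{Temperature gradient in the envelope and cooling timescale of white dwarfs}\label{Sec3}

Let us consider a radiative envelope of negligible mass. It consists of an ideal gas, $P=b\rho T$ with $b=\kB/\mu m_\mathrm u$ and $\mu$ the mean molecular weight, and it has Kramers' opacity $\kappa=\kappa_0\rho T^{-7/2}$. The temperature gradient is $\dd T/\dd r=-3\kappa\rho L/(16\pi acr^2T^3)$, where $a$ is the radiation constant. Combining it with Equation~\eqref{hydro} and defining $\ell=L/M$, we obtain
\begin{equation}\label{env}
 \rho\,\frac{\dd}{\dd T}\left(b\rho T+\lambda\rho^2\right)=BT^{13/2},\qquad B=\frac{16\pi acG}{3\kappa_0\ell}.
\end{equation}
We introduce the dimensionless variables
\begin{equation}
 \eta=\frac{\lambda\rho}{bT},\qquad n=\frac{\dd\ln\rho}{\dd\ln T},\qquad H=\frac{BT^{13/2}}{b\rho^2},
\end{equation}
in which Equation~\eqref{env} becomes $H=1+n(1+2\eta)$. Denoting $\dd/\dd\ln T$ by a dot, we have $\dot H=(13/2-2n)H$, and thereby the autonomous system
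\begin{equation}\label{plane}
 \dot\eta=(n-1)\eta,\qquad
 (1+2\eta)\dot n=F:=2(1+n)\left(\tfrac{13}{4}-n\right)-6\eta n\left(n-\tfrac52\right).
\end{equation}
The point $(\eta,n)=(0,13/4)$ is a saddle with eigenvalues $9/4$ and $-17/2$. The usual radiative-zero solution, for which $\rho\propto T^{13/4}$ as $T\to0$, is its unstable manifold. Therefore, one curve describes the envelopes of all stars for all couplings. Near the saddle, it is given by
\begin{equation}\label{series}
 n=\frac{13}{4}-\frac{117}{86}\eta+O(\eta^2),\qquad H=\frac{17}{4}+\frac{221}{43}\eta+O(\eta^2).
\end{equation}

Let us follow this curve over the range $\eta\ge-1/4$. There $F>0$ at $n=5/2$ if $\eta\ge0$, and $F<0$ at $n=9/2$. Near the saddle, the sign of $F$ is opposite to that of $\eta$. At a zero of $F$ with $n>5/2$, we would have $\dot F=-6n(n-5/2)(n-1)\eta$, which has this same sign, so that no such zero can be reached. Thus $n$ is a decreasing function of $\eta$, with $5/2<n<9/2$. It follows that
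\begin{equation}\label{Hslope}
 \frac{\dd\ln H}{\dd\ln|\eta|}=\frac{13/2-2n}{n-1}
\end{equation}
has the sign of $\eta$ and is smaller than $1$. In particular, $H$ increases with $\eta$. Moreover, the difference $\Delta=H-5\eta$ satisfies
\begin{equation}
 (1+2\eta)\dot\Delta=2\Delta\left(\tfrac{17}{4}-\Delta\right)+12\eta\left(\tfrac{35}{8}-\Delta\right).
\end{equation}
For $\eta>0$, the right-hand side is positive at $\Delta=17/4$ and negative at $\Delta=35/8$. By Equation~\eqref{series}, $\Delta$ starts between these values, and hence it stays between them.

The envelope ends where the electrons become degenerate, at $\rho=\rho_0T^{3/2}$ with $\rho_0=2.4\times10^{-8}\mu_\mathrm e$ in cgs units~\cite{ST}. From now on, $T$ is the temperature of this point and of the isothermal core below it. The definition of $H$ then gives the luminosity law
\begin{equation}\label{lum}
 \ell=\frac{17}{4H(\eta_*)}\,\mathcal CT^{7/2},\qquad \eta_*=\frac{\lambda\rho_0T^{1/2}}{b},\qquad \mathcal C=\frac{64\pi acG}{51\kappa_0b\rho_0^2},
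\end{equation}
where $\mathcal C$ is Mestel's constant. For every $\lambda\ge0$, however large, the bounds on $\Delta$ fix this law to within $3\%$:
\begin{equation}\label{lum2}
 L=\frac{\mathcal CMT^{7/2}}{1+\frac{20}{17}\eta_*+\epsilon},\qquad 0\le\epsilon\le\frac1{34}.
\end{equation}
For both signs of the coupling, \emph{$\ell$ decreases with $\lambda$ at a given $T$}. By Equation~\eqref{Hslope}, its slope
\begin{equation}\label{pstar}
 p_*:=\frac{\dd\ln\ell}{\dd\ln T}=\frac92-\frac{9}{4(n-1)}>3
\end{equation}
is a decreasing function of $\eta_*$. We have $p_*\ge7/2$ for $\eta_*\le0$, while for $\eta_*\ge0$ the bound $\Delta\ge17/4$ gives $p_*\ge7/2-2\eta_*/(3+4\eta_*)$.

We assume $\eta_*\ge-1/4$ throughout, which is a mild restriction. Let us take $\mu=1.4$, $\mu_\mathrm e=2$, $T\le10^8$\,K and the range $|\alpha|\le5\times10^{15}\,\mathrm{cm^2}$ adopted in Ref.~\cite{KSW2}. Then $|\eta_*|<0.04$ and $p_*>3.47$.

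We now turn to the energy balance. As in Refs.~\cite{MR,KSW2}, the structure is that of the cold star. Because it is a stationary point of the energy, including the Palatini term $\lambda\int\rho\,\dd m$, thermal readjustments alter the free energy only at the second order. Let $s(\rho,T)$ be the entropy per ion, $\bar s(T)$ its average over the mass, and $A$ the mass number. Then $L\,\dd t=-(M/Am_\mathrm u)\,T\,\dd\bar s$, and the cooling time is
\begin{equation}\label{time}
 \tau=\int\psi(T)\,\dd\bar s,\qquad \psi(T):=\frac{T}{Am_\mathrm u\,\ell(T)},
\end{equation}
where the integral runs from the present entropy to the initial one. Any latent heat is contained in $s$.

For the constant specific heat $3\kB/2$, with $\lambda\ge0$ and a hot initial state, Equations~\eqref{series}, \eqref{lum} and~\eqref{time} yield
\begin{equation}\label{mestel}
 \tau=\frac{3\kB}{5Am_\mathrm u\mathcal C^{2/7}}\left(\frac ML\right)^{5/7}\left[1+\frac{195}{301}\eta_*+O(\eta_*^2)\right].
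\end{equation}
The bracket replaces the factor $\Phi^{-2/7}$ of Ref.~\cite{KSW1}. For $|\alpha|=2\times10^{15}\,\mathrm{cm^2}$ and $T=10^7$\,K, one has $\eta_*\approx4\times10^{-3}$, whereas $|\Phi-1|\approx10^{-8}$ at the same point. The envelope correction is thus five orders of magnitude larger than was estimated, but it is still small. The main effect comes from the density of the core.

\section{Density profiles of white dwarfs}\label{Sec4}

Let us label the shells by the mass fraction $q=m/M$, and define $Y(q)=\int_0^q\dd q'/\rho=4\pi r^3/3M$. Integrating Equation~\eqref{hydro} inwards from the surface, we obtain
\begin{equation}\label{fixed}
 \Pi(\rho(q))=\mathcal G\,W[\rho](q),\qquad
 W[\rho](q):=\int_q^1\frac{q'\,\dd q'}{Y(q')^{4/3}},\qquad
 \mathcal G:=\frac G3\left(\frac{4\pi}3\right)^{1/3}M^{2/3}.
\end{equation}
By a profile, we mean a positive non-increasing function $\rho(q)$ on $[0,1)$ with a finite central value $\rc\le\rho_\lambda$ and a mean density $\bar\rho=1/Y(1)>0$. The functional $W$ increases with $\rho$ and obeys $W[k\rho]=k^{4/3}W[\rho]$. Since $q/\rc\le Y\le q/\bar\rho$, it also satisfies
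\begin{equation}\label{Wbound}
 \tfrac32\bar\rho^{4/3}w\le W[\rho]\le\tfrac32\rc^{4/3}w,\qquad w:=1-q^{2/3}.
\end{equation}
Hence every equilibrium lies between two positive multiples of $\chi:=w^{3/5}$.

We call a profile \emph{overdense} if $\Pi(\rho)\ge\mathcal GW[\rho]$ everywhere, and we apply the standard method of monotone iteration~\cite{Amann}. By Equation~\eqref{Wbound}, $W[\chi]\ge C_0w$ for some $C_0>0$. Let us choose a finite $\rho_+\le\rho_\lambda$ and a constant $C_1$ such that $\Pi\le C_1\rho^{5/3}$ for $\rho\le\rho_+$. With $\varepsilon_0=\min\{\rho_+,(\mathcal GC_0/C_1)^3\}$, we have
\begin{equation}\label{sub}
 \Pi(\varepsilon_0\chi)\le\mathcal GW[\varepsilon_0\chi].
\end{equation}
Every overdense profile lies above $\varepsilon_0\chi$. Indeed, $\varepsilon=\inf\rho/\chi$ is positive by Equation~\eqref{Wbound}. If $\varepsilon<\varepsilon_0$, there is an $\varepsilon'\in(\varepsilon,\varepsilon_0)$ with $C_1\varepsilon'^{5/3}\le\mathcal GC_0\varepsilon^{4/3}$. Then $\Pi(\rho)\ge\mathcal GC_0\varepsilon^{4/3}w\ge\Pi(\varepsilon'\chi)$, which contradicts the definition of $\varepsilon$.

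Suppose now that an overdense profile exists, and iterate $\Pi(\rho^{(j+1)})=\mathcal GW[\rho^{(j)}]$ from $\rho^{(0)}=\varepsilon_0\chi$. By Equation~\eqref{sub} and induction, the iterates are well defined, increase with $j$, and stay below every overdense profile. By dominated convergence, their limit solves Equation~\eqref{fixed}. Thus, \emph{if an overdense profile exists, there is an equilibrium which lies below all of them}. It has the lowest central density among the equilibria of its mass, and it is what we mean by the WD of mass $M$. For $\lambda<0$, this choice discards the denser configurations on the receding branch.

For $\lambda\ge0$, there is no other equilibrium, as is well known for $\lambda=0$~\cite{LY}. To see this, note that $\Gamma\ge\Gamma_0>4/3$ on a bounded range of densities. On this range, for $0<\beta<1$,
\begin{equation}\label{slide}
 \Pi(\rho')\ge\beta^{4/3}\Pi(\rho)\quad\Longrightarrow\quad \rho'/\rho\ge\beta^{4/(3\Gamma_0)}>\beta .
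\end{equation}
Two equilibria of the same mass with $\beta=\inf\rho'/\rho<1$ would satisfy the premise at every $q$, which is impossible.

Let us now compare two different stars with
\begin{equation}\label{pair}
 M_1=kM_2,\qquad k\ge1,\qquad \lambda_1\le\lambda_2 .
\end{equation}
Since $P/\rho^2$ is strictly decreasing, their effective pressures satisfy
\begin{equation}
 \Pi_2(\rho_1/k)>k^{-2}\,\Pi_1(\rho_1)=k^{-2}\mathcal G_1W[\rho_1]=\mathcal G_2W[\rho_1/k].
\end{equation}
The profile $\rho_1/k$ is therefore overdense for star~2. Hence star~2 exists whenever star~1 does, and $\rho_2\le\rho_1/k$. In turn, $\Pi_2(\rho_2)\le\mathcal G_2W[\rho_1/k]<\Pi_2(\rho_1/k)$, and we arrive at
\begin{equation}\label{order}
 \rho_1(q)>k\,\rho_2(q),\qquad 0\le q<1 .
\end{equation}
In words, \emph{at every mass fraction, $\rho/M$ increases with the mass and decreases with $\lambda$}.

For $\lambda>0$, the polytrope with pressure $\lambda\rho^2$ is overdense. We recover the known facts that all masses are allowed and that the radius $\mathcal R$ exceeds $\pi\sqrt{2|\alpha|}$~\cite{PDC}. As $M\to\infty$, the ratio $\rho/M$ increases to a finite limit and $P/M^2\to0$. The limit thus solves the polytropic equation, so the star approaches this polytrope and the factor $k$ in Equation~\eqref{order} is optimal.

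The outcome is different if the central density is held fixed. Let stars $a$ and $b$ have the same $\rc$ and $0\le\lambda_a<\lambda_b$. We define $y=\rho_b/\rho_a$ and $\Omega=W[\rho_b]/W[\rho_a]$. Equation~\eqref{fixed} gives
\begin{equation}\label{Omega}
 \frac{\Pi_a(\rho_b)}{\Pi_a(\rho_a)}=\varphi\,\Omega,\qquad
 \varphi:=\frac{\mathcal G_b\Pi_a(\rho_b)}{\mathcal G_a\Pi_b(\rho_b)},\qquad
 \frac{\dd\Omega}{\dd q}=\frac{qY_a^{-4/3}}{W[\rho_a]}\left[\Omega-\left(\frac{Y_a}{Y_b}\right)^{4/3}\right].
\end{equation}
Here $\varphi$ increases with $q$, because $P/\rho^2$ does. Moreover, $\varphi\Omega=1$ at the center, and $Y_a/Y_b$ is a weighted mean of $y$ over $[0,q]$.

Consider first the inner interval where $\varphi<1$, if there is one. The bracket in Equation~\eqref{Omega} is then positive at the center. Suppose that it first vanishes at a point $q_1$ of this interval. On $[0,q_1]$, both $\varphi$ and $\Omega$ increase. Thus $y\ge1$ there and, since $\Gamma>4/3$, also $y^{4/3}\le\varphi\Omega\le\varphi(q_1)\Omega(q_1)<\Omega(q_1)$. The bracket is then positive at $q_1$, a contradiction. Therefore, $y\ge1$ wherever $\varphi<1$. If now $\beta=\inf y<1$, then $\Omega\ge\beta^{4/3}$, and Equation~\eqref{slide} keeps $y$ away from $\beta$ also where $\varphi\ge1$. This is again a contradiction, and hence
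\begin{equation}\label{order2}
 \rho_b(q)\ge\rho_a(q)\qquad\text{for equal central densities and } 0\le\lambda_a<\lambda_b .
\end{equation}

Finally, let us compare the shapes of the profiles with those of polytropes, a classical theme in stellar structure~\cite{Ch,HU}. Consider two barotropic equilibria $a$ and $b$, of any masses, such that $\Gamma_a\le\Gamma_0\le\Gamma_b$ throughout for a constant $\Gamma_0>4/3$. For a positive function $u(q)$, let
\begin{equation}
 \delta[u]=\sup_{q_1\le q_2}\ln\frac{u(q_2)}{u(q_1)}\ge0 .
\end{equation}
The assumption on the indices means that $(\rho_a/\rho_b)^{\Gamma_0}$ equals $W[\rho_a]/W[\rho_b]$ times a non-increasing function. The latter ratio is bounded above and below by Equation~\eqref{Wbound}, so that $\delta[\rho_a/\rho_b]$ is finite.

Next, $Y_b/Y_a$ is a weighted mean of $\rho_a/\rho_b$ over $[0,q]$, and $W[\rho_a]/W[\rho_b]$ is a weighted mean of $(Y_b/Y_a)^{4/3}$ over $[q,1]$. Such means do not increase $\delta$. Indeed, the mean over $[0,q_2]$ is a convex combination of those over $[0,q_1]$ and $[q_1,q_2]$, and the last of these is at most $e^\delta$ times the one over $[0,q_1]$. The case of $[q,1]$ is symmetric. Consequently,
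\begin{equation}
 \Gamma_0\,\delta[\rho_a/\rho_b]\le\delta\big[W[\rho_a]/W[\rho_b]\big]\le\tfrac43\,\delta[\rho_a/\rho_b],
\end{equation}
which forces $\delta[\rho_a/\rho_b]=0$.

Let $D_N(q)=\theta_N^N$ be the density of the Lane--Emden polytrope of index $N$, in units of its central value. Taking for $\Gamma_0$ first the value $2$ and then the minimum of $\Gamma$ in the WD, we find for all $\lambda\ge0$ and all masses that
\begin{equation}\label{shape}
 \rho/D_1\ \text{is non-increasing in }q,\qquad \rho/D_3\ \text{is non-decreasing in }q .
\end{equation}
In particular, $\rc D_3\le\rho\le\rc D_1$. A polytrope has the central pressure $(4\pi)^{1/3}GM^{2/3}\rc^{4/3}/[(N+1)\omega_N^{2/3}]$, where $\omega_N=-\xi_N^2\theta_N'(\xi_N)$ and $\xi_N$ is the first zero of $\theta_N$. The values are $\omega_1=\pi$ and $\omega_3=2.01824$~\cite{Ch}. Hence, Equation~\eqref{fixed} at $q=0$ gives
\begin{equation}\label{central}
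 \left(\frac M\MCh\right)^{2/3}\le\frac{P(\rc)+\lambda\rc^2}{K\rc^{4/3}}\le1.49\left(\frac M\MCh\right)^{2/3},
\end{equation}
where $\MCh$ is the Chandrasekhar mass and $1.49$ bounds $2(\omega_3/\pi)^{2/3}$.

\section{Crystallization and cooling age of white dwarfs}\label{Sec5}

Let the two stars of Equation~\eqref{pair} have the same composition and start from the same core temperature $T_0$. Let $p>1$ be a lower bound for $p_*$ in both stars at $T\le T_0$. According to Section~\ref{Sec3}, $p=3$ is always allowed, and $p=3.47$ is allowed in the range quoted there. Since $\ell$ decreases with $\lambda$, we have
\begin{equation}\label{psi}
 \psi_1(uT)\le u^{1-p}\,\psi_2(T),\qquad u\ge1,\quad uT\le T_0 .
\end{equation}

At first, we do not specify the plasma. We only assume that $s$ increases strictly with $T$, possibly with a jump at a melting temperature $\Tm(\rho)$ that grows with the density, and that
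\begin{equation}\label{grun}
 s(u\rho,u^\gamma T)\le s(\rho,T)\qquad\text{for all }u\ge1
\end{equation}
with some $\gamma>0$. This says that the Gr\"uneisen parameter is at least $\gamma$, and it implies that $s$ decreases strictly with $\rho$. Equation~\eqref{order} then gives $\bar s_1(k^\gamma T)<\bar s_2(T)$. Thus, when the two stars have the same mean entropy, their temperatures satisfy $T_1>k^\gamma T_2$. Star~1 also starts from the lower entropy. Using Equation~\eqref{psi} under the integral~\eqref{time}, we obtain
\begin{equation}\label{main1}
 \tau_1(\bar s)<\left(\frac{M_2}{M_1}\right)^{\gamma(p-1)}\tau_2(\bar s)
\end{equation}
for every $\bar s$ reached by star~1. Hence, \emph{for any such plasma, the age at a given entropy increases with $\lambda$ and decreases with the mass at least as fast as $M^{-\gamma(p-1)}$}.

Let us now take the crystallization model of Refs.~\cite{KSW2,WKS}. The ions have the specific heat $3\kB/2$ above $\Tm\propto\rho^{1/3}$, and release the latent heat $\Lambda\kB\Tm$ on freezing. Below $\Tm$, their specific heat is
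\begin{equation}\label{debye}
 c_\mathrm D=9\kB\left(\frac T\Theta\right)^3\int_0^{\Theta/T}\frac{z^4e^z\,\dd z}{(e^z-1)^2}\le3\kB,\qquad \Theta\propto\rho^{1/2}.
\end{equation}
For the electrons, we use Sommerfeld's expression $c_\mathrm e=s_\mathrm e=\pi^2Z\kB^2T\sqrt{1+x^2}/(m_\mathrm ec^2x^2)$, with $Z$ the ionic charge. Under $(\rho,T)\to(u\rho,u^{1/3}T)$, the ratio $T/\Tm$ is unchanged, $\Theta/T$ and $\Theta/\Tm$ grow, and $s_\mathrm e$ decreases. Equation~\eqref{grun} thus holds with $\gamma=1/3$.

In this model, we can replace the entropy by the crystallized mass fraction $q_\mathrm f$, which is reached at $T=\Tm(\rho(q_\mathrm f))$. We assume that both stars are liquid at $T_0$. The age is the integral over $q$ of the following contributions, from the liquid and the frozen shells respectively:
\begin{align}
 t_\mathrm{liq}(\rho,T)&=\int_T^{T_0}\left(\tfrac32\kB+c_\mathrm e\right)\psi\,\dd\ln T',\\
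 t_\mathrm{sol}(\rho,T)&=t_\mathrm{liq}+\Lambda\kB\psi(\Tm)+\int_T^{\Tm}\left(c_\mathrm D-\tfrac32\kB\right)\psi\,\dd\ln T'\qquad(T\le\Tm).
\end{align}
Both decrease strictly with $T$. They are also non-increasing in $\rho$, provided that $\Lambda(p-1)\ge3/2$. Indeed, $c_\mathrm D$ and $c_\mathrm e$ decrease with $\rho$, while the remaining dependence is through $\Tm$, with
\begin{equation}
 \frac{\partial t_\mathrm{sol}}{\partial\ln\Tm}\le\left[\tfrac32-\Lambda(p-1)\right]\kB\psi(\Tm)\le0 .
\end{equation}
With $p=3$, it suffices that $\Lambda\ge3/4$. This covers the values $\Lambda=1$~\cite{VWJD} and $\Lambda=0.77$~\cite{Salaris} in common use.

By Equation~\eqref{order}, $\Tm(\rho_1(q_\mathrm f))>k^{1/3}\Tm(\rho_2(q_\mathrm f))$. We therefore increase the contribution of each shell of star~1 if we evaluate it at the density $k\rho_2(q)$ and the temperature $k^{1/3}\Tm(\rho_2(q_\mathrm f))$. This keeps the same shells frozen. We then substitute $T'=k^{1/3}T''$. The melting point is mapped to that of star~2, the specific heats are at most those of star~2, and the upper limit drops to $k^{-1/3}T_0$. Equation~\eqref{psi} now yields
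\begin{equation}\label{main2}
 \tau_1(q_\mathrm f)<\left(\frac{M_2}{M_1}\right)^{(p-1)/3}\tau_2(q_\mathrm f),\qquad 0\le q_\mathrm f<1 .
\end{equation}
Thus, \emph{at a fixed mass, increasing $\lambda$ delays every stage of crystallization, while at a fixed coupling, every stage is reached sooner by a heavier star}. For $p=7/2$, the exponent is $5/6$. It is optimal: for $\ell\propto T^p$ and $T_0\to\infty$, the ionic part of the age at $q_\mathrm f=0$ is proportional to $\rc^{-(p-1)/3}$, and $\rc/M$ tends to a constant at large mass when $\lambda>0$.

The delay can be large. A Newtonian star with $x^2=99$ at the center has $M=0.957\MCh$~\cite{Ch}. Let us keep this mass and, for illustration, take $\alpha=-2\times10^{15}\,\mathrm{cm^2}$, the magnitude used in Ref.~\cite{KSW1}. For $\mu_\mathrm e=2$, we have $\lambda\rho^{2/3}/K=0.053x^2$. At $x=3.2$, the middle member of Equation~\eqref{central} is $0.921+0.543$, which exceeds the right-hand side, $1.45$. Hence $x<3.2$ at the center. Since $\Tm\propto x$, the ionic part of the age at the onset of crystallization grows by a factor of more than $(\sqrt{99}/3.2)^{5/2}>17$.

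Let us next compare stars at the same luminosity. For this purpose, we treat the core as a crystal, with the specific heat $c_\mathrm D+c_\mathrm e$ at all temperatures and the mass average $\bar c$. The time needed to fade from $L_0$ to $L$ is
\begin{equation}\label{fade}
 \tau=\frac1{Am_\mathrm u}\int_L^{L_0}\frac{\bar c\,T}{p_*\,\ell}\,\frac{\dd L'}{L'} .
\end{equation}
Let us fix $M$ and $L'$, and increase $\lambda$. Then $T$ increases by Equation~\eqref{lum}. So does $\bar c$, because the specific heat increases with $T$ and decreases with $\rho$. Furthermore, $\ell\propto\lambda^{-7}\eta_*^7/H(\eta_*)$, and $|\eta_*|^7/H$ grows with $|\eta_*|$ by Equation~\eqref{Hslope}. Thus $\eta_*$ increases and $p_*$ decreases. Therefore, \emph{at a fixed mass, the time which a crystalline WD takes to fade between any two luminosities increases strictly with $\lambda$}.

Now let the coupling be the same and $k>1$, and consider first the lattice heat alone. Since $c_\mathrm D$ is invariant under $(\rho,T)\to(k\rho,k^{1/2}T)$, Equations~\eqref{order} and~\eqref{psi} give
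\begin{equation}\label{scal}
 \tau_1(k^{1/2}T)<k^{-(p-1)/2}\,\tau_2(T)
\end{equation}
for the ages as functions of the core temperature. At equal luminosities, $\ell(T_1)=\ell(T_2)/k$, so that $T_1\ge k^{-1/p}T_2$. Let $\nu$ be an upper bound for the slope $-\dd\ln\tau_2/\dd\ln T$ between $k^{-1/2-1/p}T_2$ and $T_2$. Applying Equation~\eqref{scal} at the lower end of this range, we obtain
\begin{equation}\label{main3}
 \frac{\tau_1(L)}{\tau_2(L)}<\left(\frac{M_1}{M_2}\right)^{\frac{p+2}{2p}\nu-\frac{p-1}2}.
\end{equation}
The same scaling multiplies $c_\mathrm e$ by at most $k^{1/6}$. Including the electrons therefore only adds $1/6$ to the exponent.

For $p=7/2$, the exponent in Equation~\eqref{main3} is $11\nu/14-5/4$. Mestel's slope $\nu=5/2$ reproduces the power $5/7$ of Ref.~\cite{KSW1}. However, the exponent is negative as soon as $\nu<35/22$, or $\nu<91/66$ with the electrons. For the lattice, $\nu\to0$ as $T\to0$. This is because $\int\rho^{-3/2}\dd q$ is finite for $\rho\ge\varepsilon_0\chi$, so that $\bar c=O(T^3)$, while $\psi=O(T^{-5/2})$. Thus, \emph{once the Debye cooling has flattened the curve $\tau(T)$ below these slopes, a super-Chandrasekhar WD is younger, not older, than a lighter WD of the same luminosity}.

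The same estimate shows that the lattice heat is radiated away in a finite time $\tau_\infty$. Let us evaluate it for $\lambda\ge0$ and $T_0\to\infty$. Exchanging the order of integration in Equation~\eqref{debye} gives, for $1<j<4$,
\begin{equation}
 \int_0^\infty c_\mathrm D\,T^{-j}\,\dd T=\frac{9\kB\Theta^{1-j}}{4-j}\int_0^\infty\frac{z^je^z\,\dd z}{(e^z-1)^2}.
\end{equation}
We use $j=7/2$ and $j=3$ together with Equation~\eqref{lum2}. The mass average of $\Theta^{-2}$ is exactly $\bar\Theta^{-2}$, where $\bar\Theta=\Theta(\bar\rho)$. Hence,
\begin{equation}\label{life}
 \tau_\infty=\frac{\kB}{Am_\mathrm u\mathcal C\,\bar\Theta^{5/2}}
 \left[\frac{945\sqrt\pi}{8}\,\zeta\!\left(\tfrac72\right)(1+\bar\epsilon)J+\frac{1080}{17}\,\zeta(3)\,\eta_*(\bar\Theta)\right],\qquad
 J:=\int_0^1\left(\frac{\bar\rho}\rho\right)^{5/4}\dd q ,
\end{equation}
with $0\le\bar\epsilon\le1/34$ and $\zeta$ the Riemann zeta function.

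The factor $J$ is bounded by means of Equation~\eqref{shape} and the standard single-crossing argument~\cite{KN}. Let $v_a$ and $v_b$ be the specific volumes of two profiles with the same $\bar\rho$, such that $v_a/v_b$ is non-decreasing. They cross at some value $v_0$, and $v_a-v_b$ is non-positive before the crossing and non-negative after it. By convexity, $v_a^{5/4}-v_b^{5/4}\ge\frac54v_0^{1/4}(v_a-v_b)$, and the right-hand side integrates to zero. Therefore,
\begin{equation}\label{J}
 J_1\le J\le J_3,\qquad
 J_N=\frac3{\xi_N^3}\left(\frac{3\omega_N}{\xi_N^3}\right)^{1/4}\int_0^{\xi_N}\theta_N^{-N/4}\xi^2\,\dd\xi .
\end{equation}
Both bounds are sharp. The lower one is approached for $\lambda>0$ as $M\to\infty$, and the upper one for $\lambda=0$ as $M\to\MCh$. In the latter limit, $\rho/\rc\to D_3$, and $\rho\ge\rc D_3$ justifies the convergence of the integrals.

The constants are easily estimated. The inequality $\sin\xi\le4\xi(\pi-\xi)/\pi^2$ gives $J_1\ge\frac{128}{77}(3/4\pi)^{1/4}>1.16$. Since $-\theta_3'/\xi$ decreases outwards, $\theta_3\ge\omega_3(\xi_3^2-\xi^2)/2\xi_3^3$, which gives $J_3\le\frac32\,24^{1/4}\omega_3^{-1/2}\,\mathrm B(\frac32,\frac14)<8.2$, with $\mathrm B$ the beta function. Thus, \emph{apart from the explicit envelope term, $\tau_\infty$ is proportional to $\mathcal R^{15/4}M^{-5/4}$, up to a bounded factor which holds for all masses and all $\lambda\ge0$}. As $M\to\MCh$, the Newtonian radius vanishes, whereas $\mathcal R>\pi\sqrt{2|\alpha|}$ for $\lambda>0$. The ratio of the Palatini lifetime to the Newtonian one is therefore unbounded in this model.

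We can now interpret the findings of Refs.~\cite{KSW2,WKS}. At equal central densities, Equation~\eqref{order2} shows that the star with the larger $\lambda\ge0$ is the denser one. If the small change of the envelope is disregarded, it plays the role of star~1 in the above arguments, with $k=1$ and weak inequalities. It then reaches every entropy and every crystallized fraction no later than the other star and, if crystalline, also every core temperature. This agrees with the shortening found numerically. However, the two stars have different masses, and the sign is reversed when the mass is held fixed instead.

Let us finally notice that, when latent heat is included, the ages at a given temperature are not ordered at all times. Just after star~1 begins to freeze, the ionic part of its age exceeds that of a still liquid star~2 with the same envelope. The ordering is restored at sufficiently low $T$. The electronic parts are ordered at every $T$, while the ionic parts tend to limits which are finite, since the mean ionic entropy is $O(T^3)$, and strictly ordered by the argument leading to Equation~\eqref{main1}.

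\section{Conclusions}\label{Sec6}

We have determined how the cooling of a white dwarf depends on its mass and on the coupling of Palatini $f(R)$ gravity. The analysis rests on two monotonicity properties. Increasing $\lambda=-4\pi G\alpha$ lowers the luminosity at a given core temperature, as shown by Equation~\eqref{lum}. It also lowers the density of every mass shell, whereas increasing the mass raises it, as shown by Equation~\eqref{order}. Because only the weak-field equation~\eqref{hydro} has been used, the results apply to Eddington-inspired Born--Infeld gravity as well.

Three consequences follow. Firstly, the coupling is not negligible at a given mass. The sign that allows super-Chandrasekhar stars delays crystallization and prolongs the Debye cooling, and the opposite sign hastens both. The former sign therefore does not make a star of a given mass and crystallized fraction any younger. Secondly, the slow cooling of super-Chandrasekhar stars found in Ref.~\cite{KSW1} is a feature of the classical regime. Equations~\eqref{main1}, \eqref{main2} and~\eqref{main3} quantify its reversal, and prove the trend with mass seen numerically in Refs.~\cite{KSW2,WKS}. Thirdly, Equations~\eqref{life} and~\eqref{J} bound the lifetime of the lattice in terms of the mass and the radius.

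These results hold within a simplified model. We have used the weak-field limit, a cold equation of state for the structure, an isothermal core, and a radiative envelope with Kramers' opacity. Neutrino losses, phase separation, electron captures and relativistic corrections have been left out, so the limits $M\to\infty$ and $M\to\MCh$ only serve to show that the bounds cannot be improved within the model. We have also ignored convective coupling, which is important for the Debye cooling of massive stars~\cite{BG}. Equations~\eqref{main1} and~\eqref{main2} depend on the envelope only through the property~\eqref{psi} and the value of $p$. Whether a convective envelope has this property remains to be examined.

\end{document}
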